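\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\U}{{\bf U}}
\newcommand{\F}{{\bf F}}
\newcommand{\B}{{\bf B}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bb}{{\bf b}}
\newcommand{\by}{{\bf y}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bz}{{\bm\zeta}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\avg}[1]{\{\!\{#1\}\!\}}

\title{Provably Positive Discontinuous Galerkin Methods for Ideal Magnetohydrodynamics with Arbitrarily Small Viscosity and a Sharp CFL Condition}
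\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Shu proved that locally divergence-free discontinuous Galerkin (DG) schemes for ideal magnetohydrodynamics (MHD) keep the density and pressure positive. Their theorem needs a numerical viscosity above a magnetosonic speed, and a time step reduced by a factor $\theta$ that can be arbitrarily small. We construct explicit DG schemes of any degree that are positivity-preserving for \emph{every} viscosity $\alpha>0$, with no such factor. In one dimension the CFL condition is
$\Delta t/\Delta x\le 2\hat\omega\alpha/(\alpha^2+\Lambda^2)$,
where $\hat\omega$ is the first Gauss--Lobatto weight and $\Lambda$ bounds the wave speeds, including the flow velocity at the end of the step. We prove that no conservative flux with viscosity $\alpha$ allows a larger step. The positivity theorem holds on all polytopal meshes, needs no divergence-free elements, and is compatible with exact conservation of mass, momentum and total energy. On rectangles its CFL condition is sharp for the proposed $\mathbb P^2$, $\mathbb P^3$ and $\mathbb Q^k$ schemes. The construction combines a flux built from geometric and product means with a divergence source term evaluated at the updated velocity.
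\end{abstract}

\section{Introduction}

This paper determines how much numerical viscosity, and how small a time step, an explicit high-order scheme needs in order to keep the density and pressure of an ideal MHD flow positive. In $d=1,2$ or $3$ dimensions the flow obeys
\begin{equation}\label{eq:MHD}
\U_t+\sum_{i=1}^d\partial_{x_i}\F_i(\U)={\bf 0},\qquad \U=(\rho,{\bf m},\B,E)^\top,\quad {\bf m}=\rho\bv,
\end{equation}
with
\[
\F_i(\U)=\big(\rho v_i,\ \rho v_i\bv-B_i\B+p_{\rm tot}{\bf e}_i,\ v_i\B-B_i\bv,\ v_i(E+p_{\rm tot})-B_i\,\bv\cdot\B\big)^\top .
\]
The density is $\rho$, the velocity and magnetic field are $\bv,\B\in\mathbb R^3$, and ${\bf e}_i$ is the $i$th coordinate vector. The total pressure and total energy are $p_{\rm tot}=p+\frac12|\B|^2$ and $E=\rho e+\frac12\rho|\bv|^2+\frac12|\B|^2$. We allow any equation of state (EOS) $p=p(\rho,e)$ for which, when $\rho>0$, the conditions $p>0$ and $e>0$ are equivalent. The main example is the ideal gas, $p=(\gamma-1)\rho e$ with $\gamma>1$.

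Physical solutions satisfy $\nabla\cdot\B=0$. Since numerical solutions usually do not, many schemes discretize
\begin{equation}\label{eq:GP}
\U_t+\sum_{i=1}^d\partial_{x_i}\F_i(\U)=-(\nabla\cdot\B)\,(0,{\bm\beta},\bv,\bv\cdot{\bm\beta})^\top .
\end{equation}
The choice ${\bm\beta}=\B$ gives the Godunov--Powell (GP) form \cite{Godunov,Powell}. The choice ${\bm\beta}={\bf 0}$ gives Janhunen's form \cite{Janhunen}, which conserves momentum and energy and underlies the positive low-order schemes of \cite{BKW,Waagan}.

High-order positivity-preserving (PP) methods commonly follow Zhang and Shu \cite{ZS10}. One shows that a forward Euler step produces admissible cell averages, and then restores admissibility at selected nodes with a scaling limiter; see \cite{Cheng} for the MHD limiter. Wu \cite{Wu18} found that the first part fails for standard conservative MHD schemes unless a discrete divergence vanishes. Wu and Shu \cite{WS18} overcame this on rectangular meshes by combining the Lax--Friedrichs (LF) flux, locally divergence-free elements and the GP source term. Their main theorem requires viscosities $\alpha_\ell$ exceeding $|v_\ell|$ plus a magnetosonic speed plus a term involving differences of $\B$, and
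\begin{equation}\label{eq:WS}
\Delta t\Big(\frac{\alpha_1}{\Delta x}+\frac{\alpha_2}{\Delta y}\Big)\le\theta\,\hat\omega,\qquad
\theta=\Big(1+\max_{\ell=1,2}\frac{\vartheta_\ell}{\alpha_\ell}\Big)^{-1}.
\end{equation}
Here $\vartheta_\ell$ is the largest value of $|B_\ell^+-B_\ell^-|/(2\sqrt{\rho^\pm})$ on the faces normal to the $x_\ell$-axis. For polynomial degree $k$,
\begin{equation}\label{eq:omega}
L=\Big\lceil\frac{k+3}2\Big\rceil,\qquad \hat\omega=\frac1{L(L-1)},
\end{equation}
so that $\hat\omega$ is the end weight of the normalized $L$-point Gauss--Lobatto rule. They remarked that a sharper CFL condition should be possible.

That theorem has since been extended to HLL fluxes on general meshes \cite{WS19}, combined with the optimal cell average decomposition of \cite{CDW} in \cite{LW}, and joined with semidiscrete \cite{YWS} and fully discrete \cite{CWY} entropy stability. All of these results use locally divergence-free fields and the GP source term. They also require signal speeds of at least magnetosonic size in the flux. The jump of the normal magnetic field enters either the time step or, as in \cite{CWY}, the signal speeds. The splitting methods of \cite{DNT,PW} avoid the source term, but they are of second order and treat the magnetic terms implicitly.

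Both restrictions are real for the scheme of \cite{WS18}. The LF flux can lose positivity at any CFL number even when $\alpha$ equals the spectral radius \cite{Wu18}, and Appendix~\ref{app} shows that $\theta$ cannot be replaced by a positive constant. We therefore change the central part of the flux and the point at which the source term is evaluated. The viscous term, the polynomial spaces and the limiter can be kept. We prove the following.

\begin{enumerate}
\item \emph{Every positive viscosity suffices} (Theorem~\ref{thm:main}). On rectangles, \eqref{eq:WS} is replaced by
\begin{equation}\label{eq:new}
\Delta t\Big(\frac{\alpha_1^2+\Lambda_1^2}{2\alpha_1\Delta x}+\frac{\alpha_2^2+\Lambda_2^2}{2\alpha_2\Delta y}\Big)\le\hat\omega,\qquad \alpha_1,\alpha_2>0\ \text{arbitrary}.
\end{equation}
The speed $\Lambda_\ell$ need only exceed a normal velocity plus a magnetosonic speed. It contains no jump term, but it must account for the updated velocity of the cell. For $\alpha_\ell=\Lambda_\ell$, condition \eqref{eq:new} is \eqref{eq:WS} with $\theta=1$. The theorem holds on every polytopal mesh, without divergence-free elements, and for every ${\bm\beta}$. In particular mass, momentum and total energy can be conserved.

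\item \emph{The time step is controlled by the old data} (Theorem~\ref{thm:apriori}). For an ideal gas and ${\bm\beta}={\bf 0}$, one may always take $\Lambda$ to be twice the sum of the largest normal velocity and the largest fast speed at time $t_n$.

\item \emph{The CFL condition is sharp} (Section~\ref{sec:sharp}). In one dimension, for every degree $k\ge1$ and every $\alpha$, no conservative flux with viscosity $\alpha$ allows a larger step, whatever its energy component. For $\alpha=0$ no step is allowed. On rectangles our conditions are sharp for the proposed $\mathbb P^2$, $\mathbb P^3$ and $\mathbb Q^k$ schemes.
\end{enumerate}

Several tools are borrowed. The linear description of the admissible set, the vector $\bz$ below, and the speed $\C$ together with its interpretation as a matrix norm come from \cite{Wu18,WS19}. Square-root variables and geometric-mean fluxes are known from energy-preserving discretizations \cite{RKVV,HW,DC}, and our convective momentum flux has Jameson's form \cite{Jameson}. Ranocha \cite{Ranocha} studied positivity of related Euler fluxes with LF dissipation. Balsara and Bhoriya \cite{BB} recently modified the Poynting flux to improve positivity in constrained transport codes. What is new here, to our knowledge, is the bilinear flux identity of Lemma~\ref{lem:key}, the use of the updated velocity in the source term, and the resulting necessary and sufficient conditions.

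Section~\ref{sec:states} contains the estimates on admissible states. Section~\ref{sec:methods} constructs the schemes and proves positivity, Section~\ref{sec:sharp} proves sharpness, and Section~\ref{sec:con} concludes.

\section{Admissible States}\label{sec:states}

\begin{definition}
The internal energy and the set of admissible states are
\[
\E(\U)=E-\frac{|{\bf m}|^2}{2\rho}-\frac{|\B|^2}2,\qquad \G=\{\U:\ \rho>0,\ \E(\U)>0\}.
\]
\end{definition}

For $\bv^*,\B^*\in\mathbb R^3$, define the affine function
\[
\varphi(\U)=\U\cdot\bn^*+\tfrac12|\B^*|^2,\qquad \bn^*=\big(\tfrac12|\bv^*|^2,-\bv^*,-\B^*,1\big)^\top .
\]
Expanding the squares proves the next lemma, which is due to Wu \cite{Wu18}.

\begin{lemma}\label{lem:GQL}
If $\rho>0$, then
\[
\varphi(\U)=\tfrac12\rho|\bv-\bv^*|^2+\tfrac12|\B-\B^*|^2+\E(\U).
\]
Hence $\U\in\G$ if and only if $\rho>0$ and $\varphi(\U)>0$ for all $\bv^*,\B^*$. In particular $\G$ is convex. For $\bv^*=\bv$ and $\B^*=\B$ one has $\varphi(\U)=\E(\U)$.
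\end{lemma}

For $\U\in\G$ put
\[
\bw=\bv-\bv^*,\quad \by=\sqrt\rho\,\bw,\quad \bb=\B-\B^*,\quad z=\sqrt{2\E},\quad \bz=(\by,\bb,z),
\]
so that $\varphi(\U)=\frac12|\bz|^2$. Unit vectors $\bxi\in\mathbb R^d$ are regarded as elements of $\mathbb R^3$, and the subscript $\xi$ denotes the component along $\bxi$. As in \cite{Wu18,WS18}, let $\C_s=p/(\rho\sqrt{2e})$ and
\[
\C(\U;\bxi)=\frac1{\sqrt2}\Bigg[\C_s^2+\frac{|\B|^2}\rho+\sqrt{\Big(\C_s^2+\frac{|\B|^2}\rho\Big)^2-\frac{4\C_s^2B_\xi^2}\rho}\ \Bigg]^{1/2}.
\]
For an ideal gas, $\C_s^2=(\gamma-1)p/(2\rho)$ is below the squared sound speed $\gamma p/\rho$. Then $\C$ does not exceed the fast magnetosonic speed.

We now define the flux. Let $\U^\pm\in\G$, and write $\avg f=\frac12(f^-+f^+)$ and $\Gamma=p/\E$. Set
\begin{gather*}
j=\avg{v_\xi}\sqrt{\rho^-\rho^+},\qquad
\tilde v_\xi=\frac{\Gamma^-v_\xi^-+\Gamma^+v_\xi^+}{\Gamma^-+\Gamma^+},\\
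{\bf T}=\Big(\sqrt{p^-p^+}+\tfrac12\B^-\!\cdot\B^+\Big)\bxi-\tfrac12\big(B_\xi^-\B^++B_\xi^+\B^-\big),\\
H=\tfrac12j\,\bv^-\!\cdot\bv^++\avg{v_\xi}\Big(\sqrt{\E^-\E^+}+\B^-\!\cdot\B^+\Big)+\tilde v_\xi\sqrt{p^-p^+}
-\tfrac12\big(B_\xi^-\,\bv^-\!\cdot\B^++B_\xi^+\,\bv^+\!\cdot\B^-\big).
\end{gather*}
For an ideal gas, $\tilde v_\xi=\avg{v_\xi}$. The central flux and the numerical flux with viscosity $\alpha$ are
\begin{equation}\label{eq:flux}
\F^\sharp=\big(j,\ j\avg\bv+{\bf T},\ \avg{v_\xi\B-B_\xi\bv},\ H\big)^\top,\qquad
\hat\F=\F^\sharp-\frac\alpha2(\U^+-\U^-).
\end{equation}
The flux $\F^\sharp$ is symmetric in $\U^\pm$ and odd in $\bxi$, and it equals $\sum_i\xi_i\F_i(\U)$ when $\U^\pm=\U$. Thus $\hat\F$ is conservative and consistent. For a smooth EOS, the symmetry also shows that $\hat\F$ differs from the LF flux by $O(|\U^+-\U^-|^2)$.

The purpose of \eqref{eq:flux} is to make the flux of $\varphi$ a bilinear form in $\bz^-$ and $\bz^+$, with no term that is quadratic in one of them.

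\begin{lemma}\label{lem:key}
Let $\U^\pm\in\G$ and $\bv^*,\B^*\in\mathbb R^3$. Define
\[
Q=\F^\sharp\cdot\bn^*+\tfrac12v_\xi^*|\B^*|^2-\avg{B_\xi}\,\bv^*\!\cdot\B^* .
\]
Then
\begin{equation}\label{eq:identity}
2Q=\avg{v_\xi}\big(\by^-\!\cdot\by^++z^-z^+\big)+v_\xi^*\,\bb^-\!\cdot\bb^++\by^-\!\cdot{\bf N}^-(\bb^+,z^+)+\by^+\!\cdot{\bf N}^+(\bb^-,z^-),
\end{equation}
where
\[
{\bf N}^\pm(\bb,z)=\kappa\,\C_s^\pm z\,\bxi+\frac{(\B^\pm\!\cdot\bb)\,\bxi-B_\xi^\pm\,\bb}{\sqrt{\rho^\pm}},\qquad
\kappa=\frac{2\sqrt{\Gamma^-\Gamma^+}}{\Gamma^-+\Gamma^+}\le1 .
\]
Moreover,
\begin{equation}\label{eq:Qbound}
|Q|\le\frac12\Big(\max\big\{|\avg{v_\xi}|,|v_\xi^*|\big\}+\max_\pm\C(\U^\pm;\bxi)\Big)\,|\bz^-|\,|\bz^+| .
\end{equation}
\end{lemma}

\begin{proof}
We sort the terms of $\F^\sharp\cdot\bn^*$ into four groups. The terms containing $j$ give
\[
j\big(\tfrac12|\bv^*|^2-\avg\bv\cdot\bv^*+\tfrac12\bv^-\!\cdot\bv^+\big)=\tfrac12j\,\bw^-\!\cdot\bw^+=\tfrac12\avg{v_\xi}\,\by^-\!\cdot\by^+ .
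\]
Since $p=\frac12\Gamma z^2$ and $\sqrt\rho\,\C_s=\frac12\Gamma z$, the thermal terms give
\[
\avg{v_\xi}\sqrt{\E^-\E^+}+(\tilde v_\xi-v_\xi^*)\sqrt{p^-p^+}
=\tfrac12\avg{v_\xi}z^-z^++\tfrac\kappa2\big(\C_s^-y_\xi^-z^++\C_s^+y_\xi^+z^-\big).
\]
The magnetic terms without a factor $B_\xi^\pm$ give
\begin{align*}
&\avg{v_\xi}\B^-\!\cdot\B^+-\avg{v_\xi\B}\cdot\B^*-\tfrac12v_\xi^*\,\B^-\!\cdot\B^+\\
&\qquad=\tfrac12\big(v_\xi^-\,\B^-\!\cdot\bb^++v_\xi^+\,\B^+\!\cdot\bb^-\big)-\tfrac12v_\xi^*\,\B^-\!\cdot\B^+\\
&\qquad=\tfrac12\big(w_\xi^-\,\B^-\!\cdot\bb^++w_\xi^+\,\B^+\!\cdot\bb^-\big)+\tfrac12v_\xi^*\big(\bb^-\!\cdot\bb^+-|\B^*|^2\big).
\end{align*}
The terms with a factor $B_\xi^\mp$ give
\[
\tfrac12B_\xi^\mp\big(\bv^*\!\cdot\B^\pm+\bv^\mp\!\cdot\B^*-\bv^\mp\!\cdot\B^\pm\big)=\tfrac12B_\xi^\mp\big(\bv^*\!\cdot\B^*-\bw^\mp\!\cdot\bb^\pm\big).
\]
Adding the four groups proves \eqref{eq:identity}.

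Next we bound the norm of the linear map ${\bf N}={\bf N}^\pm$. Let ${\bf A}=\B/\sqrt\rho$, and let the subscript $t$ denote the part orthogonal to $\bxi$. Then ${\bf N}(\bb,z)=(\kappa\C_sz+{\bf A}_t\cdot\bb_t)\bxi-A_\xi\bb_t$. For every $\by\in\mathbb R^3$,
\[
|{\bf N}^\top\by|^2=\kappa^2\C_s^2y_\xi^2+|y_\xi{\bf A}_t-A_\xi\by_t|^2
\le\C_s^2y_\xi^2+\big(|{\bf A}_t||y_\xi|+|A_\xi||\by_t|\big)^2 .
\]
The right side is a quadratic form in $(|y_\xi|,|\by_t|)$ with trace $\C_s^2+|{\bf A}|^2$ and determinant $\C_s^2A_\xi^2$. Its largest eigenvalue is $\C^2$, so $\|{\bf N}^\pm\|\le\C(\U^\pm;\bxi)$. By the Cauchy--Schwarz inequality, the last two terms of \eqref{eq:identity} together have modulus at most $\max_\pm\C(\U^\pm;\bxi)|\bz^-||\bz^+|$. The other terms together have modulus at most $\max\{|\avg{v_\xi}|,|v^*_\xi|\}|\bz^-||\bz^+|$. This proves \eqref{eq:Qbound}.
\end{proof}

A bilinear term can be absorbed by a small multiple of $|\bz^+|^2$, which the viscosity supplies, and a large multiple of $|\bz^-|^2$, which a small time step supplies.

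\begin{lemma}\label{lem:face}
Let $\U^\pm\in\G$ and $\alpha,\Lambda>0$, and put $\sigma=\frac12(\alpha+\Lambda^2/\alpha)$.
\begin{enumerate}
\item[(i)] If $\Lambda>|\avg{v_\xi}|$, the first component of $\sigma\U^--\hat\F$ is positive.
\item[(ii)] If $\Lambda>\max\{|\avg{v_\xi}|,|v_\xi^*|\}+\max_\pm\C(\U^\pm;\bxi)$, then
\[
\Pi:=\sigma\varphi(\U^-)-\hat\F\cdot\bn^*-\tfrac12v_\xi^*|\B^*|^2+\avg{B_\xi}\,\bv^*\!\cdot\B^*>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first component in (i) is
\[
\frac{\Lambda^2}{2\alpha}\rho^-+\frac\alpha2\rho^+-j\ge\big(\Lambda-|\avg{v_\xi}|\big)\sqrt{\rho^-\rho^+}>0 .
\]
For (ii), note that $(\U^+-\U^-)\cdot\bn^*=\varphi(\U^+)-\varphi(\U^-)$. Therefore
\[
\Pi=\frac{\Lambda^2}{4\alpha}|\bz^-|^2+\frac\alpha4|\bz^+|^2-Q\ge\frac\Lambda2|\bz^-||\bz^+|-Q .
\]
This is positive by \eqref{eq:Qbound}, because $|\bz^\pm|\ge z^\pm>0$.
\end{proof}

\section{Provably Positivity-Preserving Methods}\label{sec:methods}

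Consider a mesh of polytopes. Each face carries a quadrature rule with positive weights that sum to the measure of the face. For a cell $K$, the index $q$ runs over the nodes ${\bf x}_q$ of all its faces. The weights are $\omega_q$ and the outward unit normals are $\bxi_q$. The divergence theorem gives
\begin{equation}\label{eq:closed}
\sum_q\omega_q\bxi_q={\bf 0}.
\end{equation}
Let $\U_q^-$ and $\U_q^+$ be the interior and exterior traces at ${\bf x}_q$ at time $t_n$. Let $\hat\F_q$ be the flux \eqref{eq:flux} with a viscosity $\alpha_q>0$ shared by the two adjacent cells. Put $\mu_q=\Delta t\,\omega_q/|K|$.

All the schemes below update the cell averages by
\begin{equation}\label{eq:update}
\bar\U_K^{n+1}=\bar\U_K^n-\sum_q\mu_q\hat\F_q-\Delta t\,({\rm div}_K\B)\,{\bf S}_K,
\end{equation}
where
\begin{equation}\label{eq:source}
{\rm div}_K\B=\frac1{|K|}\sum_q\omega_q\avg{B_\xi}_q,\qquad
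{\bf S}_K=\big(0,\ {\bm\beta}_K,\ \bar\bv_K^{n+1},\ \bar\bv_K^{n+1}\!\cdot{\bm\beta}_K\big)^\top .
\end{equation}
Here $\bar\bv_K^{n+1}=\bar{\bf m}_K^{n+1}/\bar\rho_K^{n+1}$, and ${\bm\beta}_K\in\mathbb R^3$ is any vector determined by the data at $t_n$. The choices ${\bm\beta}_K=\bar\B_K^n$ and ${\bm\beta}_K={\bf 0}$ correspond to the GP and Janhunen forms. The update is explicit: one computes the density and momentum first, and then the magnetic field and energy.

With $\C_q=\max_\pm\C(\U_q^\pm;\bxi_q)$, the time step will be expressed through numbers $\Lambda_q$ satisfying
\begin{align}
\Lambda_q&>|\avg{v_\xi}_q|+\C_q,\label{eq:La}\\
\Lambda_q&>|\bar\bv_K^{n+1}\!\cdot\bxi_q|+\C_q.\label{eq:Lb}
\end{align}
We write $\sigma_q=\frac12(\alpha_q+\Lambda_q^2/\alpha_q)$. The numbers $\Lambda_q$ do not enter the flux.

\subsection{First-order scheme}

In the first-order scheme, $\U_q^-=\bar\U_K^n$ and $\U_q^+$ is the average in the neighboring cell.

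\begin{theorem}\label{thm:first}
Suppose that $\bar\U_K^n$ and its neighbors are admissible, that \eqref{eq:La} holds for all $q$, and that $\sum_q\mu_q\sigma_q\le1$. Then $\bar\rho_K^{n+1}>0$. If \eqref{eq:Lb} also holds for all $q$, then $\bar\U_K^{n+1}\in\G$.
\end{theorem}

\begin{proof}
We derive two inequalities that hold for arbitrary admissible traces. The source has no density component, so Lemma~\ref{lem:face}(i) gives
\begin{equation}\label{eq:rho}
\bar\rho_K^{n+1}>\bar\rho_K^n-\sum_q\mu_q\sigma_q\rho_q^- .
\end{equation}
Suppose that $\bar\rho_K^{n+1}>0$, and choose $\bv^*=\bar\bv_K^{n+1}$ and $\B^*=\bar\B_K^{n+1}$. The two terms of ${\bf S}_K\cdot\bn^*$ that contain ${\bm\beta}_K$ cancel, leaving ${\bf S}_K\cdot\bn^*=-\bv^*\!\cdot\B^*$. By Lemma~\ref{lem:GQL} and \eqref{eq:update}--\eqref{eq:source},
\[
\E(\bar\U_K^{n+1})=\varphi(\bar\U_K^{n+1})
=\varphi(\bar\U_K^n)-\sum_q\mu_q\big(\hat\F_q\cdot\bn^*-\avg{B_\xi}_q\,\bv^*\!\cdot\B^*\big).
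\]
By \eqref{eq:closed} we may subtract $\frac12|\B^*|^2\sum_q\mu_q\bv^*\!\cdot\bxi_q=0$ from the right side. It then equals
$\varphi(\bar\U_K^n)-\sum_q\mu_q\sigma_q\varphi(\U_q^-)+\sum_q\mu_q\Pi_q$,
with $\Pi_q$ as in Lemma~\ref{lem:face}(ii). Under \eqref{eq:La} and \eqref{eq:Lb} every $\Pi_q$ is positive. Hence
\begin{equation}\label{eq:energy}
\E(\bar\U_K^{n+1})>\varphi(\bar\U_K^n)-\sum_q\mu_q\sigma_q\varphi(\U_q^-).
\end{equation}
When $\U_q^-=\bar\U_K^n$ and $\sum_q\mu_q\sigma_q\le1$, the right sides of \eqref{eq:rho} and \eqref{eq:energy} are nonnegative.
\end{proof}

\begin{remark}
Positivity is possible for $\alpha<|v_\xi|$ because the central mass flux $j$ vanishes when either density does. The flux is not monotone, and we do not claim that it suppresses oscillations.
\end{remark}

\subsection{High-order schemes}

\subsubsection{Base schemes}

On each cell choose a space of polynomial vectors that contains the constants. It may be $(\mathbb P^k)^8$ (total degree at most $k$), $(\mathbb Q^k)^8$ (degree at most $k$ in each variable), or a locally divergence-free subspace. The DG solution is advanced by requiring
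\begin{equation}\label{eq:DG}
\int_K{\bm\psi}\cdot\frac{\U_h^{n+1}-\U_h^n}{\Delta t}
=\int_K\sum_{i=1}^d\partial_{x_i}{\bm\psi}\cdot\F_i(\U_h^n)-\sum_q\omega_q\,{\bm\psi}({\bf x}_q)\cdot\hat\F_q-({\rm div}_K\B)\int_K{\bm\psi}\cdot{\bf S}_K
\end{equation}
for all ${\bm\psi}$ in the space. The flux integral may be replaced by a quadrature. Constant test functions give \eqref{eq:update}. As in \cite{LW}, the source acts only on the cell average. A finite volume scheme with reconstructed traces has the same update.

The modifications do not change the formal order of consistency. The flux agrees with the LF flux up to the square of the jump. If $\B_h$ is within $O(h^{k+1})$ of a smooth divergence-free field, on a shape-regular mesh with face rules exact to degree $k$, then ${\rm div}_K\B=O(h^k)$. This is also the size of the source term in \cite{WS18}. Using $\bar\bv_K^{n+1}$ instead of $\bar\bv_K^n$ changes the source by $O(\Delta t\,h^k)$.

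\subsubsection{Provably PP schemes}

Choose weights $\varpi_q>0$ and $\varpi_0\ge0$ with $\varpi_0+\sum_q\varpi_q=1$. The condition to be imposed on the polynomials is
\begin{equation}\label{eq:CAD}
\bar\U_K^n=\varpi_0\U_K^0+\sum_q\varpi_q\U_q^-,\qquad \U_K^0\in\G,\quad \U_q^\pm\in\G\ \text{ for all }q.
\end{equation}
If $\varpi_0=0$, the state $\U_K^0$ is absent. Usually the weights come from a positive quadrature for the cell average that contains the nodes ${\bf x}_q$, and $\U_K^0$ is the weighted mean of the values at the other nodes. The method consists of the following steps.

\medskip\noindent
{\bf Step 0.} Project the admissible initial data. Their cell averages lie in $\G$ by convexity.

\smallskip\noindent
{\bf Step 1.} Scale each polynomial toward its cell average, as in \cite{ZS10,Cheng}, until \eqref{eq:CAD} holds. This is possible because $\G$ is open and the scaled states tend to $\bar\U_K^n$. Any volume quadrature nodes can be treated at the same time. Exterior traces on the boundary of the domain are assumed admissible.

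\smallskip\noindent
{\bf Step 2.} Choose any $\alpha_q>0$, compute the fluxes, and select $\Delta t$ as in Theorem~\ref{thm:main}. Remark~\ref{rem:dt} and Theorem~\ref{thm:apriori} give explicit choices.

\smallskip\noindent
{\bf Step 3.} Advance the limited polynomials by \eqref{eq:DG} and return to Step 1.

\medskip
Our main result guarantees that Step 1 can be repeated.

\begin{theorem}\label{thm:main}
Let $\alpha_q>0$ and ${\bm\beta}_K\in\mathbb R^3$ be arbitrary. Assume \eqref{eq:CAD}, \eqref{eq:La} and
\begin{equation}\label{eq:CFL}
0<\frac{\Delta t\,\omega_q}{|K|}\cdot\frac{\alpha_q^2+\Lambda_q^2}{2\alpha_q}\le\varpi_q\qquad\text{for all }q .
\end{equation}
Then $\bar\rho_K^{n+1}>0$, so that the update \eqref{eq:update} is well defined. If \eqref{eq:Lb} also holds for all $q$, then $\bar\U_K^{n+1}\in\G$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:CFL} says that $\mu_q\sigma_q\le\varpi_q$. By \eqref{eq:rho} and \eqref{eq:CAD},
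\[
\bar\rho_K^{n+1}>\varpi_0\rho_K^0+\sum_q(\varpi_q-\mu_q\sigma_q)\rho_q^-\ge0 .
\]
The function $\varphi$ is affine and the weights in \eqref{eq:CAD} sum to one. Thus \eqref{eq:energy} and Lemma~\ref{lem:GQL} give
\[
\E(\bar\U_K^{n+1})>\varpi_0\varphi(\U_K^0)+\sum_q(\varpi_q-\mu_q\sigma_q)\varphi(\U_q^-)\ge0 .\qedhere
\]
\end{proof}

In one dimension the Gauss--Lobatto rule gives $\varpi_q=\hat\omega$ at both ends of the cell, and \eqref{eq:CFL} becomes
\begin{equation}\label{eq:CFL1D}
\frac{\Delta t}{\Delta x}\le\frac{2\hat\omega\,\alpha}{\alpha^2+\Lambda^2}.
\end{equation}
On a $\Delta x\times\Delta y$ rectangle, use a Gauss rule with at least $k+1$ nodes on each edge. Let $\sigma_\ell$ be the largest $\sigma_q$ on the edges normal to the $x_\ell$-axis, and put
\[
\lambda_1=\sigma_1\Delta t/\Delta x,\qquad\lambda_2=\sigma_2\Delta t/\Delta y .
\]
Let $(X,Y)\in[-1,1]^2$ be the scaled coordinates of the cell.

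\begin{corollary}\label{cor:rect}
Assume that the exterior traces are admissible and that \eqref{eq:La} and \eqref{eq:Lb} hold. Then $\bar\U_K^{n+1}\in\G$ in each of the following cases.
\begin{enumerate}
\item[(i)] The components of $\U_h^n$ lie in $\mathbb Q^k$, the polynomial $\U_h^n$ is admissible at the nodes of the two tensor products of the Gauss rule with the $L$-point Gauss--Lobatto rule, and $\lambda_1+\lambda_2\le\hat\omega$.
\item[(ii)] The components lie in $\mathbb P^k$ with $k=2$ or $3$, the polynomial is admissible at the edge nodes and at the two interior points given in the proof, and
\begin{equation}\label{eq:P2}
6\lambda_1+2\lambda_2\le1,\qquad2\lambda_1+6\lambda_2\le1 .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
If an edge node on an $x_\ell$-edge has normalized Gauss weight $g_q$, then $\mu_q\sigma_q\le g_q\lambda_\ell$. It suffices to find a decomposition \eqref{eq:CAD} with $\varpi_q\ge g_q\lambda_\ell$.

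For (i), both tensor rules give the cell average. Following \cite{ZS10}, combine them with the weights $\lambda_\ell/(\lambda_1+\lambda_2)$. This gives $\varpi_q=\hat\omega g_q\lambda_\ell/(\lambda_1+\lambda_2)\ge g_q\lambda_\ell$.

For (ii) we use the decomposition of \cite{CDW}. By symmetry assume $\lambda_1\ge\lambda_2$, and put $r_\ell=\lambda_\ell/(6\lambda_1+2\lambda_2)\ge\lambda_\ell$. Give the weight $r_\ell$ to the mean over each $x_\ell$-edge. Give the weight $2r_1$ to each of the points $(0,\pm Y_0)$, where $Y_0^2=(r_1-r_2)/(3r_1)$. This rule is exact for $1$, $X^2$ and $Y^2$, because
\[
6r_1+2r_2=1,\qquad 2r_1+\tfrac23r_2=\tfrac13,\qquad \tfrac23r_1+2r_2+4r_1Y_0^2=\tfrac13 .
\]
It is exact for the other monomials in $\mathbb P^3$ by symmetry. Hence $\varpi_q=g_qr_\ell$ is a valid choice.
\end{proof}

Case (i) includes the spaces, mesh and limiter nodes of \cite{WS18}, and its condition is \eqref{eq:new}.

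\begin{remark}\label{rem:dt}
Condition \eqref{eq:Lb} can be met without iteration or new flux evaluations. Keep $\alpha_q$, $\varpi_q$ and ${\bm\beta}_K$ fixed. Take $\Lambda_q'>\max\{|\avg{v_\xi}_q|,|\bar\bv_K^n\cdot\bxi_q|\}+\C_q$, and a step $\Delta t'$ satisfying \eqref{eq:CFL} with these speeds. Let $\bv_K'$ be the resulting velocity. The new density and momentum are affine in $\Delta t$. So for $0<\Delta t\le\Delta t'$, the velocity $\bar\bv_K^{n+1}$ lies on the segment from $\bar\bv_K^n$ to $\bv_K'$. Any $\Lambda_q\ge\Lambda_q'$ with $\Lambda_q>|\bv_K'\cdot\bxi_q|+\C_q$, and any $\Delta t\le\Delta t'$ satisfying \eqref{eq:CFL}, therefore meet all the hypotheses. For smooth data the correction to $\Lambda_q'$ is $O(h)$.
\end{remark}

The next theorem removes the updated velocity from the hypotheses, at the price of a bounded factor. Let $a$ be the largest value of $|\bv\cdot\bxi_q|$, taken over all normals $\bxi_q$ of $K$ and the velocities $\bv$ of all the states $\U_K^0$, $\U_r^\pm$ in \eqref{eq:CAD}. Put
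\[
c=\max_q\C_q,\qquad \tau=\max_{q,\pm}\Big(\frac{p_{\rm tot}}\rho\Big)_q^\pm,\qquad s=\tfrac12\big(\sqrt{c^2+4\tau}-c\big),
\]
so that $s(s+c)=\tau$.

\begin{theorem}\label{thm:apriori}
Let ${\bm\beta}_K={\bf 0}$ and let $\alpha_q>0$ be arbitrary. If \eqref{eq:CAD} and \eqref{eq:CFL} hold with $\Lambda_q>\sqrt2\,a+c+s$ for all $q$, then $\bar\U_K^{n+1}\in\G$. For an ideal gas one may take
\[
\Lambda_q=2(a+c_f),
\]
where $c_f$ is the largest fast magnetosonic speed of the traces $\U_q^\pm$ in their directions $\bxi_q$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:La} holds, so $\bar\rho_K^{n+1}>0$. Put $V=\sqrt2\,a+s$. To obtain \eqref{eq:Lb}, it suffices to prove $\bar\bv_K^{n+1}\!\cdot{\bm\nu}\le V$ whenever ${\bm\nu}$ or $-{\bm\nu}$ is a normal of $K$. Consider the linear functional $\mathcal L(\U)=V\rho-{\bf m}\cdot{\bm\nu}$. It vanishes on ${\bf S}_K$ and is nonnegative on $\U_K^0$. Also $\mathcal L(\U_q^\pm)=\rho_q^\pm g_q^\pm$, where $g_q^\pm=V-\bv_q^\pm\cdot{\bm\nu}\in[V-a,V+a]$.

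At a fixed node we have
\[
\big|(\B^-\!\cdot\B^+)\bxi-B_\xi^-\B^+-B_\xi^+\B^-\big|^2=(\B^-\!\cdot\B^+)^2+|\bxi\times(\B^-\times\B^+)|^2\le|\B^-|^2|\B^+|^2 .
\]
Hence
\[
|{\bf T}|\le\sqrt{p^-p^+}+\tfrac12|\B^-||\B^+|\le\sqrt{p_{\rm tot}^-p_{\rm tot}^+}\le\tau\sqrt{\rho^-\rho^+},
\]
and so
\[
\mathcal L(\F^\sharp)=j\avg g-{\bf T}\cdot{\bm\nu}\le(a\avg g+\tau)\sqrt{\rho^-\rho^+}.
\]
Using \eqref{eq:CAD} and $\varpi_q\ge\mu_q\sigma_q$, we get
\begin{align*}
\mathcal L(\bar\U_K^{n+1})
&\ge\sum_q\mu_q\Big(\frac{\Lambda^2}{2\alpha}\rho^-g^-+\frac\alpha2\rho^+g^+-\mathcal L(\F^\sharp)\Big)_q\\
&\ge\sum_q\mu_q\sqrt{\rho_q^-\rho_q^+}\,\Big(\Lambda\sqrt{g^-g^+}-a\avg g-\tau\Big)_q .
\end{align*}
The last bracket is concave in $(g^-,g^+)$, so it is enough to check its sign at the corners of $[V-a,V+a]^2$. Recall that $\Lambda>V+c$. If $g^-=g^+$, the bracket is at least
\[
(\Lambda-a)(V-a)-\tau\ge(s+c)s-\tau=0 .
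\]
At the other two corners, $\avg g=V$ and $g^-g^+=V^2-a^2\ge(a+s)^2$. The bracket is then at least
\[
(V+c)(a+s)-aV-\tau\ge(V+c)s-\tau\ge0 .
\]
Thus $\mathcal L(\bar\U_K^{n+1})\ge0$, and Theorem~\ref{thm:main} applies.

For an ideal gas, $c_f^2$ bounds both $\gamma p/\rho$ and $|\B|^2/\rho$. Hence $c\le c_f$ and $\tau\le\frac32c_f^2$. It follows that $c+s\le\frac12(1+\sqrt7)c_f<2c_f$.
\end{proof}

\begin{remark}
The new source term removes $\theta$ for the LF flux too. Suppose that $\Lambda>\max\{|v_\xi^\pm|,|v^*_\xi|\}+\C(\U^\pm;\bxi)$ for both signs. Lemma~\ref{lem:key}, applied to the pairs $(\U^-,\U^-)$ and $(\U^+,\U^+)$, shows that the quantity $Q$ of the arithmetic mean flux is less than $\Lambda\avg\varphi$. Its mass flux is less than $\Lambda\avg\rho$. So the conclusions of Lemma~\ref{lem:face} and Theorem~\ref{thm:main} hold for the LF flux if $\alpha\ge\Lambda$, with $\frac12(\alpha+\Lambda)$ in place of $\frac12(\alpha+\Lambda^2/\alpha)$.
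\end{remark}

\begin{remark}
For ${\bm\beta}_K={\bf 0}$, the density, momentum and total energy are updated in conservation form. On a periodic domain, positivity then bounds the cell averages of $\rho$ and $E$ in $L^1$ uniformly in time. The induction equation is conservative in the cells where ${\rm div}_K\B=0$.
\end{remark}

\begin{remark}
A strong stability preserving time discretization \cite{GKS} forms convex combinations of forward Euler steps. It is PP when the limiter is applied before each step and each step satisfies Theorem~\ref{thm:main} or Theorem~\ref{thm:apriori}.
\end{remark}

\section{Sharpness of the CFL Condition}\label{sec:sharp}

In this section the gas is ideal. We first show that \eqref{eq:CFL1D} cannot be improved by choosing another flux. Let $\U_\star$ be the state with
\[
\rho=1,\quad\bv=(a,0,0),\quad\B=(c,0,0),\quad\E=0\qquad(a\in\mathbb R,\ c>0),
\]
and put $\Lambda_\star=|a|+c$. We say that a numerical flux has \emph{viscosity $\alpha$ at $\U_\star$} if its $\rho$, $m_2$ and $B_2$ components equal those of
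\[
\avg{\F_1}-\tfrac\alpha2(\U^+-\U^-)+o\big(|\U^--\U_\star|+|\U^+-\U_\star|\big)
\]
as $\U^\pm\to\U_\star$ in $\G$. Nothing is assumed about the other components. The LF flux and the flux \eqref{eq:flux} both have this property.

Let $P$ be the polynomial of degree $L-2$ that vanishes at the interior Gauss--Lobatto nodes of $[-1,1]$ and has $P(1)=1$. Then $P(-1)=(-1)^L$. Note from \eqref{eq:omega} that, for $k\ge1$,
\[
L-1\le k,\qquad 2L-4\le k\le2L-3 .
\]

\begin{theorem}\label{thm:sharp}
Let $d=1$, $k\ge1$ and $\lambda=\Delta t/\Delta x$. Consider a conservative scheme whose flux has viscosity $\alpha\ge0$ at $\U_\star$, on a uniform periodic mesh with an even number of cells. Suppose that
\[
\lambda\,(\alpha^2+\Lambda_\star^2)>2\hat\omega\alpha .
\]
Then there are piecewise polynomial data of degree at most $k$, arbitrarily close to $\U_\star$, with $B_1\equiv c$ and admissible at all Gauss--Lobatto nodes, for which some updated cell average is not in $\G$. If $k$ is odd or $a=0$, the data can be chosen admissible at every point.
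\end{theorem}

\begin{proof}
When $\rho=1$, $v_1=a$ and $B_1=c$, the flux of $(m_2,B_2)^\top$ is $A(m_2,B_2)^\top$, where
\[
A=\begin{pmatrix}a&-c\\-c&a\end{pmatrix}.
\]
Choose a unit vector $\bu_0$ with $|A\bu_0|=\Lambda_\star$, taking $\bu_0=(1,0)^\top$ if $a=0$. Define $\bd_\pm=-(\lambda/\hat\omega)(\alpha I\pm A)\bu_0$ and
\[
\bu(X)=\bu_0+P(X)\Big(\frac{1+X}2\,\bd_++(-1)^L\,\frac{1-X}2\,\bd_-\Big),\qquad X\in[-1,1].
\]
Then $\bu$ has degree at most $k$, $\bu(\pm1)=\bu_0+\bd_\pm$, and $\bu=\bu_0$ at the interior nodes.

Let $G$ be a polynomial of degree at most $k$ that equals $|\bu-\bu_0|^2$ at the $L$ nodes. In general we take the Lagrange interpolant. If $k$ is odd or $a=0$, we take instead
\[
G(X)=P(X)^2\Big(\frac{1+X}2|\bd_+|^2+\frac{1-X}2|\bd_-|^2\Big).
\]
Its degree is at most $2L-3=k$ for odd $k$. For $a=0$ we have $|\bd_+|=|\bd_-|$, so its degree is $2L-4\le k$. By convexity, this choice satisfies $G\ge|\bu-\bu_0|^2$ on $[-1,1]$. In every case the Gauss--Lobatto rule gives the mean value $\bar G=\hat\omega(|\bd_+|^2+|\bd_-|^2)$.

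Put $g=2\bu_0\cdot\bu-1+G$. For $\varepsilon,\eta>0$, prescribe in the $i$th cell
\begin{gather*}
\rho=1,\quad m_1=a,\quad B_1=c,\quad m_3=B_3=0,\\
(m_2,B_2)^\top=(-1)^i\varepsilon\bu,\qquad E=\tfrac12(a^2+c^2)+\tfrac12\varepsilon^2(g+\eta).
\end{gather*}
Then $\E=\frac12\varepsilon^2(G-|\bu-\bu_0|^2+\eta)$, so the data are admissible where claimed. By the assumption on the flux, as $\varepsilon\to0$ the updated averages have $\rho=1+o(1)$ and $(m_2,B_2)^\top=(-1)^i\varepsilon\bu_1+o(\varepsilon)$, where
\[
\bu_1=\bar\bu-\lambda\big[(\alpha I+A)\bu(1)+(\alpha I-A)\bu(-1)\big].
\]

Take $\bv^*=(a,0,0)$ and $\B^*=(c,0,0)$. Every old average has $\varphi=\frac12\varepsilon^2(\bar g+\eta)$. The sum of $\varphi$ over the cells is conserved, since $\varphi$ is affine. By Lemma~\ref{lem:GQL}, every admissible state satisfies $\varphi>m_2^2/(2\rho)+B_2^2/2$. If all new averages were admissible along a sequence $\varepsilon\to0$, we would therefore have
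\begin{equation}\label{eq:contra}
\bar g+\eta\ge|\bu_1|^2\ge2\bu_0\cdot\bu_1-1 .
\end{equation}
On the other hand, $A$ is symmetric and $(\alpha I\pm A)\bu_0=-(\hat\omega/\lambda)\bd_\pm$. Hence
\begin{align*}
\bar g-2\bu_0\cdot\bu_1+1&=2\bu_0\cdot(\bar\bu-\bu_1)+\bar G\\
&=4\lambda\alpha-\hat\omega\big(|\bd_+|^2+|\bd_-|^2\big)
=\frac{2\lambda}{\hat\omega}\big[2\hat\omega\alpha-\lambda(\alpha^2+\Lambda_\star^2)\big]<0 .
\end{align*}
For a sufficiently small fixed $\eta$, this contradicts \eqref{eq:contra}.
\end{proof}

For these data the source \eqref{eq:source} vanishes, and for the flux \eqref{eq:flux} the lower bounds in \eqref{eq:La} and \eqref{eq:Lb} tend to $\Lambda_\star$ as $\varepsilon\to0$. Thus \eqref{eq:CFL1D} is the exact threshold for every $\alpha$. Equivalently, at the Courant number $\nu=\Lambda\Delta t/(\hat\omega\Delta x)\le1$, the least viscosity that guarantees positivity is
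\[
\alpha=\Lambda\,\frac{1-\sqrt{1-\nu^2}}\nu\sim\frac{\Lambda^2\Delta t}{2\hat\omega\Delta x}\qquad(\nu\to0).
\]
This has the same scaling as the viscosity of the Lax--Wendroff scheme.

The two-dimensional conditions are sharp for the proposed schemes.

\begin{proposition}\label{prop:2D}
Consider the scheme \eqref{eq:update} on rectangles with constant viscosities $\alpha_1,\alpha_2>0$. Define $\lambda_1,\lambda_2$ using $\Lambda=c>0$. Suppose that either
\begin{enumerate}
\item[(i)] the space is $\mathbb Q^k$ with $k\ge1$, and $\lambda_1+\lambda_2>\hat\omega$; or
\item[(ii)] the space is $\mathbb P^2$ or $\mathbb P^3$, and \eqref{eq:P2} fails.
\end{enumerate}
Then there are divergence-free data, admissible at every point and arbitrarily close to the state $\rho=1$, $\bv={\bf 0}$, $\B=(0,0,c)$, $\E=0$, for which $\bar\U_K^{n+1}\notin\G$.
\end{proposition}

\begin{proof}
Let $g$ be a polynomial such that $g$ and $g^2$ lie in the space. Take $\rho=1$ and $\E=\eta>0$ everywhere. In $K$ put $\bv={\bf 0}$ and $\B=(0,0,c+\varepsilon g)$. In the neighbor across the edge with normal $\bxi$ and viscosity $\alpha$, put $\bv=\varepsilon(c/\alpha)g\,\bxi$ and $\B=(0,0,c)$. All conserved variables lie in the space, and ${\rm div}_K\B=0$.

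Choose $\bv^*={\bf 0}$ and $\B^*=(0,0,c)$, and let $\eta\to0$. At each edge node, \eqref{eq:identity} gives $Q\to\varepsilon^2c^2g^2/(2\alpha)$. Also $\varphi(\U^-)\to\frac12\varepsilon^2g^2$ and $\varphi(\U^+)\to\frac12\varepsilon^2c^2g^2/\alpha^2$. Thus $\hat\F\cdot\bn^*\to\frac12\varepsilon^2\sigma g^2$ with $\sigma=\frac12(\alpha+c^2/\alpha)$, and
\[
\varphi(\bar\U_K^{n+1})\to\frac{\varepsilon^2}2\Big(\frac1{|K|}\int_Kg^2-\sum_q\mu_q\sigma_q\,g({\bf x}_q)^2\Big).
\]
In case (i) take $g=P(X)P(Y)$. The mean of $P^2$ is $2\hat\omega$, so the bracket equals $4\hat\omega(\hat\omega-\lambda_1-\lambda_2)<0$. In case (ii), $g=X$ gives $\frac13(1-6\lambda_1-2\lambda_2)$ and $g=Y$ gives $\frac13(1-2\lambda_1-6\lambda_2)$. One of these is negative. Lemma~\ref{lem:GQL} completes the proof.
\end{proof}

\begin{remark}\label{rem:needed}
Condition \eqref{eq:Lb} cannot be dropped from Theorem~\ref{thm:main}, for any consistent flux. The obstruction is of the kind found in \cite{Wu18}. In one dimension, let
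\[
\U_l:\ \rho=1,\ \bv={\bf 0},\ \B=(0,1,0);\qquad \U_r:\ \rho=R,\ \bv=(-1,0,0),\ \B=(0,3,0),
\]
both with $\E=\eta$. In one cell, interpolate $\U_l$ at the left endpoint and $\U_r$ at the other Gauss--Lobatto nodes. Extend the data by the constants $\U_l$ and $\U_r$. There are no jumps, so the new average is
\[
\hat\omega\U_l+(1-\hat\omega)\U_r-\lambda\big(\F_1(\U_r)-\F_1(\U_l)\big).
\]
For $\bv^*=(-1,0,0)$ and $\B^*=(0,3,0)$, its value of $\varphi$ tends to $\frac52\hat\omega-4\lambda$ as $\eta\to0$. So positivity fails for $\lambda>\frac58\hat\omega$. But as $\eta\to0$ and $R\to\infty$, the right side of \eqref{eq:La} tends to $1$ at both ends. With $\alpha=1$, conditions \eqref{eq:La} and \eqref{eq:CFL1D} alone would allow every $\lambda<\hat\omega$.
\end{remark}

\section{Conclusions}\label{sec:con}

Positivity of explicit high-order DG schemes for ideal MHD requires neither a magnetosonic amount of viscosity nor a time step penalty for the divergence error. With the flux \eqref{eq:flux} and the source \eqref{eq:source}, any positive viscosity is enough under the CFL condition \eqref{eq:CFL}. This holds on general meshes, without divergence-free elements, and with conservation of mass, momentum and total energy. The condition is optimal among all conservative fluxes of the same viscosity in one dimension, and it is sharp for the proposed schemes in the two-dimensional cases of Proposition~\ref{prop:2D}.

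Some questions are not settled here. The sharp condition involves the updated velocity. Remark~\ref{rem:needed} shows that this dependence cannot simply be omitted, but we do not know the best constant in place of the factor $2$ in Theorem~\ref{thm:apriori}. The induction equation remains nonconservative when the discrete divergence is nonzero, which can affect shock jumps \cite{Toth}. Finally, our results concern positivity only. We prove no entropy inequality or error estimate, and we report no computations.

\appendix
\section{The factor $\theta$ cannot be removed for the scheme of Wu and Shu}\label{app}

Consider an ideal gas and piecewise constant data depending only on $x$. For any degree $k$, the cell average update of \cite{WS18} is then the LF update plus the term
\[
-\frac{\Delta t}{2\Delta x}\big((B_1)_{i+1}-(B_1)_{i-1}\big)\,(0,\B,\bv,\bv\cdot\B)_i^\top .
\]
For $0<\varepsilon<1$, take
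\[
(\rho,\bv,\B,p)=
\begin{cases}
\big(1,\ {\bf 0},\ {\bf 0},\ 1\big)&\text{to the left of cell }i,\\
\big(\varepsilon,\ (0,0,\varepsilon^{-1/2}),\ {\bf 0},\ \varepsilon\big)&\text{in cell }i,\\
\big(1,\ {\bf 0},\ (1,0,0),\ 1\big)&\text{to the right of cell }i.
\end{cases}
\]
The spectral radii in the $x$ and $y$ directions are bounded independently of $\varepsilon$. The lower bounds on $\alpha_1,\alpha_2$ in \cite{WS18} are at most twice the largest such radius \cite{Wu18,WS18}. So one fixed pair of viscosities meets them for all $\varepsilon$.

Fix any $\Delta t>0$. The total energies are bounded, and the physical energy fluxes and the energy source vanish. Hence $\bar E_i^{n+1}$ is bounded as $\varepsilon\to0$. The LF flux of $B_3$ vanishes too, so
\[
(\bar B_3)_i^{n+1}=-\frac{\Delta t}{2\Delta x\sqrt\varepsilon}.
\]
For small $\varepsilon$ the magnetic energy exceeds the total energy, and $\bar\U_i^{n+1}\notin\G$. No positive constant can therefore replace $\theta$ in \eqref{eq:WS}. For the same data, Theorem~\ref{thm:apriori} gives a time step independent of $\varepsilon$.

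\end{document}
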